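\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bbm}
\def\RR{\mathbbm{R}}
\def\id{\mathbbm{1}}
\def\tr{\mathrm{tr}}
\def\diag{\mathrm{diag}}
\def\sq{\mathrm{sq}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}
\title{Interaction cost and optimal finite-time entanglement generation in continuous-variable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two bosonic modes with a bilinear coupling can be controlled by fast local phase rotations. The best way to entangle them in a given time has been known for the vacuum input. We solve this problem for arbitrary inputs. We determine the minimal interaction time of every two-mode Gaussian gate, up to local operations at the output, and show that at most three stages attain it. For every Gaussian input, pure or mixed, two stages maximize the logarithmic negativity, and two stages maximize the squeezing. We obtain closed formulas for the optimal entanglement from squeezed product states and for the optimal conditional squeezing of an atomic ensemble.
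\end{abstract}

\maketitle

\section{Introduction}

The interaction between two quantum systems is often much slower than the operations available on each of them, so that interaction time is the resource to be saved. For two qubits it is known how to do this, both for the creation of entanglement \cite{Dur} and for the synthesis of an arbitrary gate, whose minimal time is called its interaction cost \cite{KBG,VHC}. These solutions rely on all local unitaries being free. For continuous variables, as in the interface between light and an atomic ensemble \cite{HSP}, phase rotations are easy but local squeezing is not. Equally entangled states are then no longer equivalent.

Kraus, Hammerer, Giedke and Cirac \cite{KHGC} developed the theory of this setting. They characterized the Hamiltonians that can be simulated and found the optimal instantaneous rates of entanglement and squeezing. For finite times they found the optimal protocol for the vacuum. For squeezed product inputs they gave an upper bound, which they expected not to be tight even at long times. They also showed by an example that maximizing the rate at each instant can be suboptimal, and they asked for the best way to prepare a squeezed atomic state.

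Later work has approached the finite-time problem from several sides. Fiur\'a\v{s}ek \cite{Fiur} built beam splitters and two-mode squeezers from three uses of the interaction, and Refs.~\cite{LC,FPL} classify two-mode gates and construct them from few fixed components. There the resource is the number of steps. Particular multipass schemes for entanglement and spin squeezing are analyzed in Refs.~\cite{HMPC,TJD}. Optimal control has been applied to optomechanical entanglement \cite{Stef}, and there is a general numerical method for monitored Gaussian systems, which does not certify global optimality \cite{Schm}. To our knowledge, the finite-time questions of Ref.~\cite{KHGC} have remained open.

Here we answer them. We use the well-known relation between $Sp(4,\RR)$ and $SO(3,2)$ \cite{Dirac,ADMS} to turn gate synthesis into a time-optimal control problem on a surface, and we solve that problem globally. Related control problems have been studied in geometry: extremals for two bounded controls in Refs.~\cite{BBLS,ALS}, and the optimal synthesis on $SL(2,\RR)$ for a disk of controls in Ref.~\cite{DC}. Our analysis of switching functions follows the standard method of that field \cite{AS}.

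Section~\ref{SecOver} describes the setting and states the results. The interaction cost is derived in Sec.~\ref{SecGate}, with the proof of optimality in the Appendix. Section~\ref{SecEnt} treats entanglement and squeezing of Gaussian states.

\section{Overview}\label{SecOver}

We first specify the allowed protocols, then introduce the functions in which the answers are expressed, and finally list the results. The proofs follow in the later sections.

\subsection{Setup}

Two modes with $[X_j,P_j]=i$ interact through
\begin{equation}
H=(X_1,P_1)\,K\,(X_2,P_2)^T ,
\end{equation}
where $K$ is a real $2\times2$ matrix. Phase rotations of either mode take no time. They bring $K$ to the form $\diag(s_1,s_2)$ with $s_1\ge|s_2|$. We assume $s_1>|s_2|$, which is the condition for $H$ to generate all Gaussian gates \cite{KHGC}, and set
\begin{equation}
\alpha=s_1+s_2>0,\qquad \beta=s_1-s_2>0 .
\end{equation}
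The light--atom interaction $H_0=X_1X_2$ has $\alpha=\beta=1$.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Every real $2\times2$ matrix can be written as
\begin{equation}
\Gamma(\vec x,\vec y)=x_1\id+x_2J+y_1\sigma_z+y_2\sigma_x ,
\end{equation}
and $\det\Gamma=|\vec x|^2-|\vec y|^2$. In $K=\frac12\Gamma(\vec u,\vec w)$, the vector $\vec u$ is the beam-splitter part and has length $\alpha$. The vector $\vec w$ is the two-mode squeezing part and has length $\beta$. Local rotations turn $\vec u$ and $\vec w$ by the difference and the sum of the two angles, hence independently.

In a sequence of interactions and rotations we can move all rotations to the end, which makes $\vec u$ and $\vec w$ time dependent. The simulation theorem of Ref.~\cite{KHGC} states that fast switching realizes, without loss of time, exactly the bilinear Hamiltonians with
\begin{equation}\label{discs}
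|\vec u|\le\alpha,\qquad|\vec w|\le\beta .
\end{equation}
A \emph{protocol} of duration $t$ is therefore the evolution under measurable functions $\vec u,\vec w$ on $[0,t]$ obeying (\ref{discs}), followed by a local rotation. This includes all finite sequences and their fast-switching limits.

Three Hamiltonians will suffice:
\begin{equation}
\begin{aligned}
H_+&=s_1X_1X_2+s_2P_1P_2,\\
H_-&=s_2X_1X_2+s_1P_1P_2,\\
H_\sq&=\tfrac{\beta}{2}(X_1X_2-P_1P_2).
\end{aligned}
\end{equation}
The first two are rotated copies of $H$. Only the two-mode squeezer $H_\sq$ needs fast switching. We write $U_j(t)=e^{-iH_jt}$ and call such an evolution a \emph{stage}.

\subsection{Some definitions}

With $\vec R=(X_1,P_1,X_2,P_2)^T$, a Gaussian gate acts as $U^\dagger\vec RU=S\vec R$ with $S$ symplectic. A correlation matrix (CM) transforms as $\gamma\to S\gamma S^T$, and the vacuum has $\gamma=\id$. Displacements play no role.

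The \emph{interaction cost} $\cC(S)$ is the least duration of a protocol that implements $(L_1\oplus L_2)S$ for some single-mode symplectic matrices $L_1,L_2$. These residual local operations do not affect entanglement, so they never have to be performed for that purpose.

Let $\Omega^2=\alpha^2-\beta^2$ and
\begin{equation}
f(t)=\frac{\sin\Omega t}{\Omega},\qquad F(t)=\frac{1-\cos\Omega t}{\Omega^2}.
\end{equation}
Both functions are real for imaginary $\Omega$, and they equal $t$ and $t^2/2$ for $\Omega=0$. The characteristic time $\tau$ is the first positive solution of $F(\tau)=1/\alpha^2$, that is,
\begin{equation}\label{tau}
\tau=\frac{\arccos(\beta^2/\alpha^2)}{\sqrt{\alpha^2-\beta^2}},
\end{equation}
continued analytically to $\beta\ge\alpha$. For $H_0$ it is $\tau=\sqrt2$. If $\Omega$ is real, then $\Omega\tau<\pi/2$. In all cases $\dot f>0$ on $[0,\tau]$, and $\alpha f(\tau)=\sqrt{1+\beta^2/\alpha^2}>1$.

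Finally we associate two functions $\bar\zeta(t;\zeta_0,\xi_0,\eta_0)$ and $\bar\eta(t;\zeta_0,\xi_0,\eta_0)$ with every nonzero triple of nonnegative numbers. Put
\begin{equation}
I(t)=\zeta_0f(t)+(\alpha\xi_0+\beta\eta_0)F(t).
\end{equation}
This function increases on $[0,\tau]$, and $\alpha I(\tau)\ge\xi_0$. So there is a unique \emph{switching time} $t_*\in[0,\tau]$ with
\begin{equation}\label{tstar}
\alpha I(t_*)=\xi_0 .
\end{equation}
We define
\begin{equation}\label{bar}
\begin{aligned}
&\bar\zeta=\dot I(t),\quad\bar\eta=\eta_0+\beta I(t)&&(t\le t_*),\\
&\bar\eta\pm\bar\zeta=[\bar\eta(t_*)\pm\bar\zeta(t_*)]\,e^{\pm\beta(t-t_*)}&&(t\ge t_*).
\end{aligned}
\end{equation}

\subsection{Results}

\subsubsection{Gate simulation and arbitrary inputs}

\emph{For every two-mode Gaussian gate, the cost $\cC(S)$ is attained by a local rotation followed by one of the evolutions}
\begin{equation}\label{list}
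\begin{aligned}
&\text{(a)}\ \ U_\sq(t_0)U_+(t_1),&&0\le t_1\le\tau,\\
&\text{(b)}\ \ U_+(t_1)U_-(t_2),&&0<t_2\le2t_1<2\tau,\\
&\text{(c)}\ \ U_\sq(t_0)U_+(\tau)U_-(t_2),&&0<t_2\le\tau,\\
&\text{(d)}\ \ U_+(t_1)U_-(2t_1)U_+(t_3),&&0<t_3\le t_1<\tau,
\end{aligned}
\end{equation}
\emph{with $t_0\ge0$.} The applicable case and the durations are given explicitly in Sec.~\ref{SecCond}.

Every protocol can thus be replaced by one from this list that takes no longer and whose output differs only by a local unitary. The list therefore suffices for optimal entanglement generation from any input state, Gaussian or not, and for any entanglement measure.

As an example, the swap of the two modes has cost $2\tau$. For $H_0$ this is $2\sqrt2$.

\subsubsection{Optimal entanglement: Gaussian inputs}

\emph{For every two-mode Gaussian input, pure or mixed, and every $t$, the logarithmic negativity at time $t$ is maximized by a local rotation, followed by $H_+$ for a time at most $\tau$, followed by $H_\sq$.} The optimum is the maximum of an explicit function of one vector in $\RR^5$, see \Eq{Dmax}.

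For pure product inputs this maximization can be carried out. Let $\gamma=\diag(e^{r_1},e^{-r_1},e^{r_2},e^{-r_2})$ with $r_j\ge0$. Put $r=(r_1+r_2)/2$ and $k=\alpha\sinh r+\beta\cosh r$, and define $t_*\in[0,\tau]$ by $\alpha kF(t_*)=\sinh r$. The largest logarithmic negativity is
\begin{equation}\label{Eshort}
E_{\max}(t)=\arsinh[kf(t)]
\end{equation}
for $t\le t_*$, and
\begin{equation}\label{Elong}
E_{\max}(t)=\arcosh\Bigl(\cosh r+\frac\beta\alpha\sinh r\Bigr)+\beta(t-t_*)
\end{equation}
for $t\ge t_*$. For $H_0$ we have $t_*=\sqrt{1-e^{-2r}}$ and
\begin{equation}\label{EH0}
E_{\max}(t)=\begin{cases}\arsinh(e^rt),&t\le t_*,\\ t+r-[t_*-\ln(1+t_*)],&t\ge t_*.\end{cases}
\end{equation}

The case $r=0$ is the finite-time result of Ref.~\cite{KHGC}. For $r>0$ the bound given there is $E\le\beta t+r$. The true optimum stays below it by a positive constant at all $t\ge t_*$, which proves the expectation stated in that work.

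\subsubsection{Optimal squeezing}

Here each site may hold any number of additional modes, with instantaneous passive linear optics within the site. The squeezing $\cS$ is the inverse of the smallest eigenvalue of the CM. \emph{For every input CM $\gamma$, the largest squeezing at time $t$ is}
\begin{equation}\label{Smax}
\cS_{\max}=\max_{q\ne0}\frac{\bar\eta\bigl(t;\,2|q_1||q_2|,\,\bigl||q_1|^2-|q_2|^2\bigr|,\,|q|^2\bigr)}{q^T\gamma q},
\end{equation}
where $q=(q_1,q_2)$ is split according to the sites. It is again attained by $H_+$ followed by $H_\sq$.

\subsubsection{Optimal conditional squeezing of the atoms}

Let all modes start in the vacuum, and allow any final measurement on the modes other than the atomic mode~1. \emph{The least mean conditional variance of an atomic quadrature, in units of the vacuum variance, is $1/\bar\eta(t;0,1,1)$.} It is attained by homodyne detection without ancillas. For $H_0$,
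\begin{equation}\label{atom}
\bar\eta(t;0,1,1)=\begin{cases}1+t^2,&t\le1,\\2e^{t-1},&t\ge1.\end{cases}
\end{equation}
The plain quantum nondemolition measurement is thus optimal exactly up to $t=1$. Two-mode squeezing followed by homodyne detection \cite{KHGC,HMPC} reduces the variance by the factor $\cosh t$. At long times the optimum is better by $4/e$, or about $1.7$~dB.

\section{Simulation of gates}\label{SecGate}

We first show that the cost depends on a gate only through a point on a two-dimensional surface. We then give the optimal protocol for each point and apply the result to $H_0$.

\subsection{Method}

Let $J_\pm=J\oplus(\pm J)$, so that symplectic matrices obey $S^TJ_+S=J_+$, and define
\begin{equation}
\Pi(S)=S^TJ_-S .
\end{equation}
We have $\Pi(S')=\Pi(S)$ iff $L=S'S^{-1}$ preserves both $J_+$ and $J_-$. This means that $L$ commutes with $J_+^{-1}J_-=\id\oplus(-\id)$, i.e., that $L$ is local. Hence $\Pi(S)$ is a complete invariant of $S$ up to local operations at the output.

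The matrix $\Pi$ is antisymmetric and $\tr(J_+\Pi)=\tr(J_+J_-)=0$. It therefore has the form
\begin{equation}\label{Pi}
\Pi_v=\begin{pmatrix}zJ&-\Gamma(\vec x,\vec y)\\\Gamma(\vec x,\vec y)^T&-zJ\end{pmatrix}
\end{equation}
with $v=(z,\vec x,\vec y)\in\RR^5$. Its Pfaffian is $-z^2-\det\Gamma$. Since $\det S=1$, this equals the Pfaffian of $J_-$, so
\begin{equation}
z^2+|\vec x|^2-|\vec y|^2=1 .
\end{equation}
The number $(1-z)/2$ is the transmission strength of Refs.~\cite{LC,FPL}.

The Hamiltonian with matrix $K$ generates $e^{Mt}$, where
\begin{equation}\label{M}
M=\begin{pmatrix}0&JK\\JK^T&0\end{pmatrix}.
\end{equation}
We read a protocol from its last step to its first, which is from left to right in (\ref{list}). Each new step then multiplies $S$ from the right, and $\dot\Pi=M^T\Pi+\Pi M$. The blocks of this equation are $\dot\Gamma=2zK$ and $\dot zJ=-\Gamma JK^T-KJ\Gamma^T$. Polarizing the identity $\Gamma J\Gamma^T=(\det\Gamma)J$, we obtain
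\begin{equation}\label{five}
\dot z=-\vec u\cdot\vec x+\vec w\cdot\vec y,\qquad\dot{\vec x}=z\vec u,\qquad\dot{\vec y}=z\vec w ,
\end{equation}
with initial value $v=(1,\vec0,\vec0)$.

Now let $x=|\vec x|$ and $y=|\vec y|$. Let $u$ be the component of $\vec u$ along $\vec x$, with $u=0$ where $\vec x=0$, and define $w$ likewise. Almost everywhere,
\begin{equation}\label{three}
\begin{gathered}
\dot z=-ux+wy,\qquad\dot x=uz,\qquad\dot y=wz,\\
|u|\le\alpha,\qquad|w|\le\beta .
\end{gathered}
\end{equation}
Conversely, any solution of (\ref{three}), with $x$ and $y$ of either sign, gives a solution of (\ref{five}) in which $\vec u,\vec x$ lie along one fixed direction and $\vec w,\vec y$ along another. The initial local rotation sets these two directions at will.

Thus $\cC(S)$ is the minimal time in which (\ref{three}) leads from $(1,0,0)$ to $(z,|\vec x|,|\vec y|)$ on the hyperboloid $z^2+x^2-y^2=1$. Taking absolute values shows that we may restrict to trajectories in the \emph{quadrant} $x,y\ge0$. The stages $U_\pm$ have $(u,w)=(\alpha,\pm\beta)$, and $U_\sq$ has $(u,w)=(0,\beta)$.

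\subsection{Necessary and sufficient condition}\label{SecCond}

The stage $U_\sq(t_0)$ takes $(1,0,0)$ to $(\cosh\beta t_0,0,\sinh\beta t_0)$. During $U_\pm$ we have $\ddot z=-\Omega^2z$. Starting from $(z_0,x_0,y_0)$, with $\dot z_0=-\alpha x_0\pm\beta y_0$, this gives
\begin{equation}\label{flow}
\begin{gathered}
z=z_0\dot f(t)+\dot z_0f(t),\\
\frac{x-x_0}{\alpha}=\pm\frac{y-y_0}{\beta}=z_0f(t)+\dot z_0F(t).
\end{gathered}
\end{equation}
It is convenient to use
\begin{equation}
\mu_\pm=x\pm\alpha y/\beta .
\end{equation}
During $U_\pm$ the quantity $\mu_\mp$ is constant, while $\dot\mu_\pm=2\alpha z$. We abbreviate
\begin{gather*}
m=\alpha f(t_1),\qquad g(m)=3m-4m^3,\\
\ell=\arcosh(1+2\beta^2/\alpha^2),\\
h(t_0,t_1)=\alpha f(t_1)\cosh\beta t_0+\alpha\beta F(t_1)\sinh\beta t_0 .
\end{gather*}
Note that $\sinh\ell=2\beta f(\tau)$. From (\ref{flow}) we find, at the end of the first three evolutions in (\ref{list}),
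\begin{align}
\text{(a)}\quad&\mu_-=-(\alpha/\beta)\sinh\beta t_0,\quad x=h(t_0,t_1),\label{ea}\\
\text{(b)}\quad&\mu_+=2m,\label{eb}\\
\text{(c)}\quad&\mu_+=(\alpha/\beta)\sinh(\beta t_0+\ell).\label{ec}
\end{align}
The identities $f(2t)=2f\dot f$, $F(2t)=2f^2$ and $\dot f^2+\Omega^2f^2=1$ show that $U_+(t_1)U_-(2t_1)$ ends at
\begin{equation}\label{second}
z=\dot f(t_1)(1-4m^2),\quad x=g(m),\quad y=\frac\beta\alpha m(4m^2-1).
\end{equation}
Since the last stage of (d) conserves $\mu_-$,
\begin{equation}\label{ed}
\text{(d)}\quad\mu_-=4m(1-2m^2).
\end{equation}

Given a gate, compute $(z,x,y)$ from (\ref{Pi}). The optimal evolution is selected by the following rule.
\begin{itemize}
\item Case (a) applies if $z>0$, $\mu_-\le0$ and $x\le h(t_0,\tau)$, where $t_0$ is fixed by $\mu_-$ through (\ref{ea}). The second equation in (\ref{ea}) fixes $t_1$.
\item Case (d) applies if $z<0$ and either $\mu_+<1$ or $x<g(\mu_+/2)$. Then $t_1$ is fixed by the root $m\in(1/2,\sqrt3/2)$ of (\ref{ed}), and $t_3$ is the first time at which (\ref{flow}) reaches the target value of $x$.
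\item Otherwise, case (b) applies if $\mu_+<2\alpha f(\tau)$, and case (c) if not. Equation (\ref{eb}) fixes $t_1$, or (\ref{ec}) fixes $t_0$. Then $t_2$ is the first time at which (\ref{flow}) reaches the target value of $z$.
\end{itemize}
\emph{The gate can be implemented in time $t$, up to local operations at the output, iff $t$ is at least the total duration of this evolution.} Surplus time can be spent with $\vec u=\vec w=0$. The proof is given in the Appendix.

The mechanism can be read off from (\ref{three}). The speed of $x$ is proportional to $|z|=\sqrt{1+y^2-x^2}$, so building up $y$ accelerates the beam splitter, even if $y$ must be removed later. This resembles the amplification of Hamiltonians by local squeezing \cite{Arenz}, except that here the interaction has to supply the squeezing itself.

\subsection{Application to the $X_1X_2$ interaction and to the swap}

For $H_0$ we have $\mu_\pm=x\pm y$, and $z$ is linear in time during $U_\pm$. The cost in the four cases is
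\begin{equation}
\begin{aligned}
&\text{(a)}\ \ \arsinh(-\mu_-)+\frac{2x}{z+\sqrt{1+\mu_-^2}},\\
&\text{(b)}\ \ \frac{\mu_+}{2}+\frac{1-z}{\mu_+},\\
&\text{(c)}\ \ \arsinh\mu_+-\ell+2\sqrt2-\frac{z+\sqrt{1+\mu_+^2}}{\mu_+},\\
&\text{(d)}\ \ 3m+\frac{2m-\mu_+}{4m^2-1-z},
\end{aligned}
\end{equation}
where $\ell=\arcosh3$. A balanced beam splitter has $(z,x,y)=(0,1,0)$ and costs $3/2$.

The swap has $(z,x,y)=(-1,0,0)$. For any $\alpha,\beta$ it falls under (d) with $m=1/\sqrt2$. Then $F(2t_1)=2f(t_1)^2=1/\alpha^2$, so $t_1=\tau/2$. The point (\ref{second}) is the image of the endpoint of $U_+(t_1)$ under $z\to-z$. This reflection reverses time in (\ref{three}), so $t_3=t_1$. The optimal evolution is
\begin{equation}
U_+(\tau/2)\,U_-(\tau)\,U_+(\tau/2),
\end{equation}
and the cost is $2\tau$. For $H_0$ it maps $(X_1,P_1)$ to $(\sqrt2P_2,-X_2/\sqrt2)$, and likewise with the modes exchanged.

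The time $2\sqrt2$ should be compared with $\pi$ in Ref.~\cite{KHGC} and $3$ in Ref.~\cite{Fiur}. Those protocols leave no residual squeezing, whereas ours leaves a known one. In a quantum memory it cancels if the inverse protocol, which takes the same time, is used for readout.

\section{Entanglement and squeezing}\label{SecEnt}

For Gaussian states, both optimization problems reduce to one differential inequality. We prove it first and then apply it. This section does not depend on the Appendix.

\subsection{A comparison lemma}

\emph{Let $\zeta,\xi,\eta$ be nonnegative Lipschitz functions of time, with initial values $(\zeta_0,\xi_0,\eta_0)\neq0$, such that almost everywhere}
\begin{equation}\label{hyp}
\zeta^2+\xi^2-\eta^2=\mathrm{const},\quad|\dot\xi|\le\alpha\zeta,\quad|\dot\eta|\le\beta\zeta .
\end{equation}
\emph{Then $\zeta\le\bar\zeta$ and $\eta\le\bar\eta$ at all times.}

To prove this, let $s(t)=\int_0^t\zeta\,dt'$. Then $\eta\le\eta_0+\beta s$ and $\xi\ge(\xi_0-\alpha s)_+$, where $(\cdot)_+$ is the positive part. The conservation law gives $\dot s^2=\zeta^2\le G(s)$ with
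\[
G(s)=\zeta_0^2+(\eta_0+\beta s)^2-\eta_0^2+\xi_0^2-(\xi_0-\alpha s)_+^2 .
\]
The function $G$ is increasing, and near zero it equals $\zeta_0^2+2(\alpha\xi_0+\beta\eta_0)s+O(s^2)$. Hence $\Phi(s)=\int_0^sG^{-1/2}ds'$ is finite and strictly increasing, and $\Phi(s(t))\le t$.

The functions (\ref{bar}) are the solution of
\begin{equation}\label{sat}
\dot\zeta=\alpha\xi+\beta\eta,\quad\dot\eta=\beta\zeta,\quad
\dot\xi=\begin{cases}-\alpha\zeta,&t<t_*,\\0,&t>t_*,\end{cases}
\end{equation}
where $t_*$ is the time at which $\xi$ reaches zero. For this solution the bounds on $\eta$ and $\xi$ are equalities, and $\bar\zeta>0$ for $t>0$. Its integral $\bar s$ therefore obeys $\Phi(\bar s(t))=t$, so $s\le\bar s$. It follows that $\zeta^2\le G(\bar s)=\bar\zeta^2$ and $\eta\le\eta_0+\beta\bar s=\bar\eta$. \hfill$\square$

\subsection{Optimal entanglement from any Gaussian state}

Write the output CM as $\gamma'=\left(\begin{smallmatrix}A&C\\C^T&B\end{smallmatrix}\right)$. Its logarithmic negativity is $E=\max\{0,-\ln\nu\}$, where \cite{VW}
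\begin{equation}\label{neg}
\begin{gathered}
2\nu^2=\Delta-\sqrt{\Delta^2-4\det\gamma'},\\
\Delta=\det A+\det B-2\det C .
\end{gathered}
\end{equation}
Since $\det\gamma'=\det\gamma$ is fixed, we have to maximize $\Delta$. Multiplying out the blocks shows that $\Delta=-\frac12\tr(\gamma'J_-\gamma'J_-)$. With $\gamma'=S\gamma S^T$ this becomes
\begin{equation}\label{Q}
\Delta=\tfrac12\bigl\|\gamma^{1/2}\Pi_v\gamma^{1/2}\bigr\|_2^2=:v^TQv,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The $5\times5$ matrix $Q$ is positive definite and depends only on the input. By the Cauchy--Schwarz inequality,
\begin{equation}\label{dual}
\Delta=\max_{n\ne0}\frac{(n\cdot v)^2}{n^TQ^{-1}n}.
\end{equation}

We now maximize $|n\cdot v|$ over protocols for a fixed $n=(n_z,\vec n_x,\vec n_y)$. We may assume $n_z\ge0$. Transposing the linear evolution (\ref{five}) restores the physical order of the steps. It gives $n\cdot v=n_z(t)$, where $n(0)=n$ and
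\begin{equation}
\dot n_z=\vec u\cdot\vec n_x+\vec w\cdot\vec n_y,\quad
\dot{\vec n}_x=-n_z\vec u,\quad\dot{\vec n}_y=n_z\vec w .
\end{equation}
The triple $(|n_z|,|\vec n_x|,|\vec n_y|)$ satisfies (\ref{hyp}), so $|n\cdot v|\le\bar\zeta$.

To reach equality, take $\vec u$ along $\vec n_x$ with length $\alpha$ and $\vec w$ along $\vec n_y$ with length $\beta$. If one of these vectors vanishes, any direction will do. Switch $\vec u$ off at $t_*$. The triple then obeys (\ref{sat}). After a local rotation, this protocol is $H_+$ for the time $\min\{t,t_*\}$ followed by $H_\sq$.

Exchanging the maxima over $n$ and over protocols, we obtain
\begin{equation}\label{Dmax}
\Delta_{\max}(t)=\max_{n\ne0}\frac{\bar\zeta(t;|n_z|,|\vec n_x|,|\vec n_y|)^2}{n^TQ^{-1}n}.
\end{equation}
Together with (\ref{neg}) this gives the optimal negativity. A maximizing $n$ determines the initial rotation and the switching time.

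Reference~\cite{KHGC} showed that it can pay to accept a low entanglement rate at first. We now see that any such sacrifice is contained in the choice of the initial rotation and of a single switching time.

\subsection{Squeezed product states}

For a pure input $\gamma=S_0S_0^T$ with $S_0$ symplectic, let $v'$ be the vector belonging to $SS_0$. Then (\ref{Q}) reads $\Delta=2|v'|^2=2+4|\vec y\,'|^2$, while (\ref{neg}) gives $\Delta=2\cosh2E$. Hence
\begin{equation}
\sinh E=|\vec y\,'| .
\end{equation}
For $\gamma=\diag(e^{r_1},e^{-r_1},e^{r_2},e^{-r_2})$ take $S_0=\gamma^{1/2}=D_1\oplus D_2$. Then $\Gamma'=D_1\Gamma D_2$, and with $d=(r_1-r_2)/2$,
\begin{align*}
y_1'&=y_1\cosh r+x_1\sinh r,\\
y_2'&=y_2\cosh d+x_2\sinh d .
\end{align*}
Since $|d|\le r$, the triangle inequality gives $|\vec y\,'|\le y\cosh r+x\sinh r$. Equality holds when $\vec x$ and $\vec y$ point along the first axis, which the initial rotation can arrange. So it suffices to maximize the single linear function $y_1'$, and the preceding subsection yields
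\begin{equation}
\sinh E_{\max}(t)=\bar\zeta(t;0,\sinh r,\cosh r).
\end{equation}
For $t\le t_*$ this is \Eq{Eshort}. At $t_*$ we have $\xi=0$, hence $\bar\eta^2-\bar\zeta^2=1$, and $\bar\eta=\cosh r+(\beta/\alpha)\sinh r$. This gives \Eq{Elong}.

For $r>0$ and $t<t_*$,
\[
\frac{d}{dt}\arcosh\bar\eta=\frac{\beta\bar\zeta}{\sqrt{\bar\zeta^2+\xi^2}}<\beta .
\]
Therefore $E_{\max}(t_*)=\arcosh\bar\eta(t_*)<r+\beta t_*$, and by (\ref{Elong}) the gap to the bound $r+\beta t$ is constant afterwards. For $H_0$ it equals $t_*-\ln(1+t_*)$ and tends to $1-\ln2$ for strong squeezing.

The sequence of $H_0$ followed by two-mode squeezing already appears in Ref.~\cite{KHGC}, as the result of maximizing the instantaneous rate for one squeezed input. The argument above establishes the global optimality of such a sequence for all pure Gaussian product inputs.

\subsection{Optimal squeezing}\label{SecSq}

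We now allow any number of modes per site, and $J_+$ denotes the symplectic form of all of them. The squeezing of the output is
\begin{equation}\label{Svar}
\cS(S\gamma S^T)=\|S^{-T}\gamma^{-1/2}\|^2=\max_{q\ne0}\frac{|SJ_+q|^2}{q^T\gamma q},
\end{equation}
where $\|\cdot\|$ is the operator norm and we used $S^{-T}=J_+^TSJ_+$. Let $p(t)=S(t)J_+q=(p_1,p_2)$, so that $|p_j(0)|=|q_j|$, and put
\begin{equation}\label{triple}
\zeta=2|p_1||p_2|,\quad\xi=\bigl||p_1|^2-|p_2|^2\bigr|,\quad\eta=|p|^2 .
\end{equation}
These satisfy $\zeta^2+\xi^2-\eta^2=0$ and are unchanged by local passive operations.

Let $\pi_j$ be the part of $p_j$ in the interacting mode. The matrix $G_u=J\Gamma(\vec u,\vec0)$ is $|\vec u|$ times a rotation, and $G_w=J\Gamma(\vec0,\vec w)$ is $|\vec w|$ times a reflection. Equation (\ref{M}) gives
\[
2\dot\pi_1=(G_w+G_u)\pi_2,\qquad2\dot\pi_2=(G_w-G_u^T)\pi_1 .
\]
Consequently
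\[
\dot\eta=2\pi_1^TG_w\pi_2,\qquad\frac{d}{dt}\bigl(|p_1|^2-|p_2|^2\bigr)=2\pi_1^TG_u\pi_2 .
\]
Thus (\ref{hyp}) holds, and $|p|^2\le\bar\eta$.

For equality, first move each $p_j$ into the interacting mode by a passive operation. Write $p_j=|p_j|\hat p_j$ with unit vectors $\hat p_j$, chosen arbitrarily if $p_j=0$. By symmetry assume $|p_1|\ge|p_2|$. Choose $\vec u,\vec w$ such that $G_w\hat p_2=\beta\hat p_1$ and $G_u\hat p_2=-\alpha\hat p_1$. The directions $\hat p_j$ then stay fixed, and
\[
2\frac{d|p_1|}{dt}=(\beta-\alpha)|p_2|,\qquad2\frac{d|p_2|}{dt}=(\beta+\alpha)|p_1| .
\]
Switch $\vec u$ off once $|p_1|=|p_2|$. The triple (\ref{triple}) then obeys (\ref{sat}), so $|p|^2=\bar\eta$. Maximizing over $q$ in (\ref{Svar}) proves \Eq{Smax}.

\subsection{Conditional squeezing of the atoms}

Let $X$ be the atomic quadrature to be squeezed and let $P=q\cdot\vec R$ be its conjugate, with $q$ a unit vector in mode~1. For vacuum input the final variance of $P$ is $V(P)=|S^Tq|^2$. Transposing $M$ amounts to $\vec u\to-\vec u$, so $S^T$ also belongs to a protocol of duration $t$, with the steps reversed. The triple (\ref{triple}) of $q$ is $(0,1,1)$. By Sec.~\ref{SecSq},
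\begin{equation}\label{VP}
V(P)\le\bar\eta(t;0,1,1),
\end{equation}
and equality can be reached without ancillas.

Now measure the other modes in any way. For each outcome $o$, the conditional variances obey $V_o(X)V_o(P)\ge1$. The mean of $V_o(P)$ is at most $V(P)$. By Jensen's inequality, the mean of $V_o(X)$ is at least $1/V(P)\ge1/\bar\eta$.

Conversely, take the two-mode protocol that saturates (\ref{VP}). The largest eigenvalue of the block $A$ of its output is $\bar\eta$. The output is pure, so $\gamma'^{-1}=J_+\gamma'J_+^T$, and block inversion gives
\[
A-CB^{-1}C^T=(JAJ^T)^{-1}.
\]
Let $q_1$ be a unit eigenvector of this matrix with eigenvalue $1/\bar\eta$, and put $q_2=-B^{-1}C^Tq_1$. The observable $(q_1,q_2)\cdot\vec R$ has variance $1/\bar\eta$. Homodyne detection of the light along $q_2$ therefore leaves the atomic quadrature along $q_1$ with at most this variance, which proves the claim.

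Because of the transposition, the optimal protocol applies two-mode squeezing first and the bare interaction last. For $H_0$ we have $I(t)=t^2$ and $t_*=1$, which gives \Eq{atom}.

\section{Discussion and conclusion}

We have determined the interaction cost of all two-mode Gaussian gates up to local operations at the output. As a consequence, optimal entanglement generation from any state requires at most three stages. For the negativity and the squeezing of Gaussian states two stages suffice. Whatever the total time, the bare interaction is then needed for at most $\tau$, and the rest is spent on two-mode squeezing. The optimal entanglement from squeezed product states and the optimal conditional squeezing of the atoms follow in closed form.

Three questions lie outside these results. We have neglected losses. Our entanglement results concern two modes, and we have not decided whether ancillas help for squeezed inputs. Finally, if no residual local operation is tolerated, $\cC(S)$ is in general only a lower bound on the time.

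For the exact swap with $H_0$, this bound is within $6\%$ of the truth. To see this, add the local Hamiltonian $\frac56\sum_j(X_j^2+P_j^2)$ to $H_0$, in the spirit of the tuned constant pulses of Ref.~\cite{Xu}. The symmetric and antisymmetric modes then have the frequencies $2\sqrt{10}/3$ and $\sqrt{10}/3$. At time $3\pi/\sqrt{10}$ the first has returned to itself and the second has changed sign, which is the exact swap. Its minimal time thus lies between $2\sqrt2\approx2.83$ and $3\pi/\sqrt{10}\approx2.98$.

\appendix

\section{Proof of the necessary and sufficient condition for gate simulation}

We show first that every target has an optimal trajectory that stays in the quadrant and belongs to the list (\ref{list}). We then show that the target determines this trajectory by the rule of Sec.~\ref{SecCond}.

\subsection{The maximum principle}

Every point of the quadrant can be reached: first adjust $y$ with $u=0$, then rotate $(z,x)$ with $w=0$. The system (\ref{three}) is bilinear with a compact convex control set, so a time-optimal trajectory exists by Filippov's theorem \cite{AS}. Taking absolute values, we may assume that it stays in the quadrant. It is still optimal among all trajectories on the hyperboloid, so no state constraint has to be imposed.

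In the coordinates $(z,x,y)$ consider the vector fields
\[
V_u=(-x,z,0),\quad V_w=(y,0,z),\quad V_0=(0,y,x).
\]
They span every tangent plane of the hyperboloid, and (\ref{three}) is the flow of $uV_u+wV_w$. Pontryagin's maximum principle \cite{AS} provides a nonvanishing covector $\lambda(t)$ on the hyperboloid, transported by the adjoint of the linearized flow, with the following property. Put $\varphi=\lambda(V_u)$, $\psi=\lambda(V_w)$ and $\chi=\lambda(V_0)$. Then the controls maximize $u\varphi+w\psi$ almost everywhere, and the maximum $\alpha|\varphi|+\beta|\psi|$ is constant. In particular, $u=\alpha\,\mathrm{sign}\,\varphi$ where $\varphi\ne0$, and $w=\beta\,\mathrm{sign}\,\psi$ where $\psi\neq0$.

In components, the adjoint equations are $\dot\lambda_z=-u\lambda_x-w\lambda_y$, $\dot\lambda_x=u\lambda_z$ and $\dot\lambda_y=-w\lambda_z$. They give
\begin{equation}\label{sw}
\dot\varphi=w\chi,\qquad\dot\psi=-u\chi,\qquad\dot\chi=u\psi+w\varphi ,
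\end{equation}
so $\varphi^2-\psi^2-\chi^2$ is conserved. The identity $zV_0=yV_u+xV_w$ gives
\begin{equation}\label{rel}
z\chi=y\varphi+x\psi .
\end{equation}
Initially $\chi=0$, so the initial values $\varphi_0,\psi_0$ do not both vanish. We normalize $\alpha|\varphi|+\beta|\psi|=1$. A negative $\varphi_0$ or $\psi_0$ would drive the trajectory out of the quadrant at once. Three cases remain.

\subsection{Classification of optimal trajectories}

(i) \emph{Let $\psi_0=0$.} Then $\varphi^2-\psi^2-\chi^2=1/\alpha^2$ while $|\varphi|\le1/\alpha$. Hence $\psi=\chi=0$ throughout, $u=\alpha$, and (\ref{sw}) forces $w=0$. This is not optimal. Indeed, with $u=\alpha$ the time needed to reach $x=x_1<1$ is
\[
\int_0^{x_1}\frac{dx}{\alpha\sqrt{1-x^2+y^2}} .
\]
Using $w=\beta$ up to $x=x_1/2$ and $w=-\beta$ afterwards leads to the same endpoint as $w=0$, in strictly less time.

(ii) \emph{Let $\varphi_0,\psi_0>0$.} The trajectory starts with $U_+$. With $\kappa=\alpha\psi_0+\beta\varphi_0$, the solution of (\ref{sw}) is
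\begin{equation}\label{arc}
\chi=\kappa f,\quad\varphi=\varphi_0+\beta\kappa F,\quad\psi=\psi_0-\alpha\kappa F .
\end{equation}
Since $\psi_0/(\alpha\kappa)<1/\alpha^2$, the function $\psi$ reaches zero at some $t_1<\tau$. There $\dot\psi=-\alpha\chi<0$, so $w$ changes sign. Substitution in (\ref{sw}) shows that the solution continues according to
\begin{equation}\label{sym}
\begin{aligned}
(\varphi,\psi,\chi)(2t_1-t)&=(\varphi,-\psi,\chi)(t),\\
(\varphi,\psi,\chi)(2t_1+t)&=(\varphi,-\psi,-\chi)(t).
\end{aligned}
\end{equation}
The continuation is unique, because $\varphi$ stays positive and all zeros of $\psi$ are simple. The stages are thus $U_+(t_1)$, $U_-(2t_1)$ and $U_+$ again.

If the trajectory lasts until $4t_1$, then (\ref{rel}) reads $y\varphi_0+x\psi_0=0$ at that time. In the quadrant this forces $x=y=0$ and $z=\pm1$. A return to $z=1$ is not optimal. From $z=-1$, the control $u=\alpha$ leaves the quadrant. So the trajectory ends no later than $4t_1$. It is of type (a) with $t_0=0$, of type (b), or of type (d).

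(iii) \emph{Let $\varphi_0=0$ and $\psi_0=1/\beta$.} As long as $\psi>0$ we have $w=\beta$ and $\ddot\varphi=\beta(u\psi+\beta\varphi)$. So $|\varphi|$ is strictly convex wherever it is nonzero, and it cannot return to zero after leaving it. Hence $\varphi$ vanishes on an initial interval $[0,t_0]$, possibly of length zero. There $\chi=0$ and $u=0$ by (\ref{sw}), which is the stage $U_\sq(t_0)$.

If the trajectory continues, $\varphi$ must become positive, since otherwise $x$ becomes negative. Now (\ref{arc}) holds with $\varphi_0=0$ and with time counted from $t_0$, so $t_1=\tau$. The first line of (\ref{sym}) describes the following stage $U_-$. Up to the time $t_0+2\tau$ the trajectory is therefore of type (a) or (c).

At $t_0+2\tau$ we have $\varphi=\chi=0$ and $\psi=-1/\beta$, so $x=0$ by (\ref{rel}). Since $x$ arrives from above with $\dot x=\alpha z$, we have $z<0$. By (\ref{ec}) the point reached is
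\begin{equation}\label{axis}
\bigl(-\cosh(\beta t_0+\ell),\,0,\,\sinh(\beta t_0+\ell)\bigr).
\end{equation}
Suppose that the trajectory then stays on $x=0$ for a time $s$. During this time $u=0$, so $\psi$ is constant and $w=-\beta$. The endpoint is (\ref{axis}) with $t_0+s$ in place of $t_0$, which type (c) reaches in the same time. We can therefore absorb the maximal such interval into $t_0$.

It remains to exclude that the trajectory leaves the line $x=0$ from the point (\ref{axis}). Consider the endpoints of $U_\sq(t_0')U_+(\tau)U_-(t_2')$ for real $(t_0',t_2')$ near $(t_0,\tau)$. These parameters are smooth local coordinates: at $t_2'=\tau$, varying $t_0'$ moves the point along $x=0$, while $\partial x/\partial t_2'=\alpha z<0$. The side $x>0$ corresponds to $t_2'<\tau$.

Let $T=t_0'+\tau+t_2'$, and let $\lambda'$ be the covector transported along this comparison trajectory from the initial values $\varphi_0=0$, $\psi_0=1/\beta$. The pairing of a covector with a variation is conserved, so $\lambda'(\partial/\partial t_0')=\beta\psi_0=1$. Also $\lambda'(\partial/\partial t_2')=\alpha\varphi'-\beta\psi'=1$. Hence $dT=\lambda'$. By (\ref{arc}) and (\ref{sym}), $\varphi'=\alpha F(\tau-t_2')$, which is positive for $x>0$.

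Our optimal trajectory still has $w=-\beta$ for a short time after (\ref{axis}). Along it,
\[
\dot T=u\varphi'-\beta\psi'=1-(\alpha-u)\varphi'\le1 .
\]
Because $z<0$, leaving $x=0$ requires $u<0$ on a set of positive measure on which $x>0$. So $T$ becomes strictly smaller than the elapsed time. Moreover $\dot\mu_+=(u-\alpha)z\ge0$, so (\ref{ec}) gives $t_0'\ge t_0\ge0$, and the comparison trajectory is a valid protocol. It reaches the same point sooner, which is a contradiction.

\subsection{Identification of the trajectory}

Consider any trajectory from (\ref{list}) that stays in the quadrant. We show that its endpoint satisfies the conditions that Sec.~\ref{SecCond} assigns to its type, and that the endpoint fixes all durations.

\emph{Type (a).} By (\ref{flow}), $z>0$ throughout. The function $h$ increases strictly in $t_1$ on $[0,\tau]$. So the condition for (a) holds, and (\ref{ea}) determines $t_0$ and $t_1$.

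\emph{Type (d).} The point (\ref{second}) lies in the quadrant only for $1/2\le m\le\sqrt3/2$. At the two extreme values the third stage leaves the quadrant immediately, so both inequalities are strict. The third stage thus starts with $z<0$ and $x=g(m)<1$. While $z<0$, both $x$ and $\mu_+$ decrease strictly, and $z$ cannot reach zero, since that requires $x\ge1$.

At the endpoint we therefore have $z<0$, $\mu_+<2m$ and $x<g(m)$. The function $g$ decreases on $[1/2,\infty)$, so either $\mu_+<1$ or $x<g(\mu_+/2)$. This is the condition for (d). The right side of (\ref{ed}) is strictly decreasing for $m\ge1/2$, so $\mu_-$ determines $t_1$. Then $x$ determines $t_3$.

\emph{Types (b) and (c).} By (\ref{eb}) and (\ref{ec}), $\mu_+<2\alpha f(\tau)$ for (b) and $\mu_+\ge2\alpha f(\tau)$ for (c), and $\mu_+$ determines $t_1$ or $t_0$. The stage $U_-$ starts with $z>0$ and has $\dot z=-\alpha x-\beta y<0$, so $z$ determines $t_2$. We have to check that the conditions for (a) and (d) both fail. This is clear if $z=0$ at the endpoint.

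If $z>0$ at the endpoint, then $x$ and $\mu_-$ have increased strictly during $U_-$. For (b) this gives $\mu_->0$. For (c), either $\mu_->0$, or $\mu_-=-(\alpha/\beta)\sinh\beta t_0'$ with $0\le t_0'<t_0$. In the latter case $x>h(t_0,\tau)>h(t_0',\tau)$. So the condition for (a) fails.

If $z<0$ at the endpoint, the stage $U_-$ has passed through $z=0$, where $x\ge1$. Hence $\mu_+\ge1$. For (c) we have $\mu_+/2>1$, so $g(\mu_+/2)<0\le x$. For (b), prolong the stage $U_-$ to the duration $2t_1$. A nonzero solution of $\ddot z=-\Omega^2z$ has at most one zero in an interval shorter than $2\tau$. So $z$ stays negative, and $x$ decreases to its value $g(m)=g(\mu_+/2)$ in (\ref{second}). In both cases $x\ge g(\mu_+/2)$, and the condition for (d) fails.

Each target is thus the endpoint of at most one trajectory from (\ref{list}) that stays in the quadrant, namely the one selected in Sec.~\ref{SecCond}. By the classification above, there is an optimal trajectory of this kind. The selected trajectory therefore exists and is optimal. \hfill$\square$

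\end{document}
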